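\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pith}{\tfrac{\pi}{3}}

\title[Asymptotics near the crest of extreme waves]{A short proof of the asymptotics near the crest of extreme water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kozlov and Lokharu on the shape of a rotational water wave near a $120^\circ$ crest. We subtract an explicit three-term flow from the stream function and estimate the difference by separation of variables. Only classical linear estimates for the Laplacian are used. The wave need not be symmetric, and the coefficient of the third term in the expansion of the slope is found exactly.
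\end{abstract}

\maketitle

\section{Introduction}

A steady water wave is called extreme if the fluid at its crest is at rest relative to the wave. Stokes \cite{Stokes} predicted in 1880 that
\begin{itemize}
\item[(i)] such waves exist;
\item[(ii)] their crests are corners of $120^\circ$, with one-sided slopes $\mp1/\sqrt3$.
\end{itemize}
For irrotational flows, (i) is due to Toland \cite{Toland} and to Amick and Toland \cite{AT}, and (ii) to Amick, Fraenkel and Toland \cite{AFT} and to Plotnikov \cite{Plotnikov}. Varvaruca and Weiss \cite{VW11} removed symmetry and monotonicity from the hypotheses of (ii). For recent work on the gradient bound that they assume, see Du, Yang and Zhang \cite{DYZ}.

With vorticity a stagnation point need not be a corner. Its possible shapes were studied by Varvaruca \cite{Varvaruca} and by Varvaruca and Weiss \cite{VW12}, and recently by Du and Yang \cite{DY}. These results describe the flow to leading order.

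The next question is how the surface departs from its tangents at a corner. Grant \cite{Grant} found formally that, for irrotational waves, the answer involves a root of a transcendental equation. Amick and Fraenkel \cite{AF} proved the corresponding expansion in conformal variables, and McLeod \cite{McLeod} showed that its first coefficient is not zero. Kozlov and Lokharu \cite{KL} (see also \cite{KLnote}) treated rotational waves in physical variables. They showed that vorticity at the surface produces two terms, of orders $\sqrt x$ and $x$, which precede Grant's term in the expansion of the slope.

Theirs is the only proof of this theorem known to us. It obtains regularity from Harnack inequalities, a hodograph transform and the theory of nonlinear oblique derivative problems. The equations are then written as a first-order system in a half-strip. After a compactness argument and a nonlinear substitution in the boundary condition, the terms of the expansion are extracted one at a time, using the theory of differential equations with operator coefficients.

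In the present paper we avoid all of these devices. Regularity follows from the maximum principle and the linear Dirichlet problem. All three terms of the expansion are then subtracted at once, and the remainder is controlled by a single inequality, Proposition \ref{p:linear}, which is proved by separating variables.

We keep from \cite{KL} the logarithmic variables, the flattening of the strip, the Sturm--Liouville problem and the first correction to the Stokes corner flow, but no result of that paper is assumed. The reduction of a corner to a strip is classical; see Kondrat'ev \cite{Kondratiev}. So are the use of the logarithm of the complex velocity, going back to Levi-Civita \cite{LC}, and the removal of a $\bar\partial$-derivative by a Cauchy transform, as in Vekua \cite{Vekua}. Subtracting the approximate solution before flattening the domain amounts to using Alinhac's good unknown \cite{Alinhac}.

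\section{Statement of the problem}

We use the non-dimensional formulation of \cite{KL}, with the crest at $(0,r)$. The surface profile $\eta$ is continuous on $[-\delta,\delta]$, of class $C^1$ on each of $[-\delta,0]$ and $[0,\delta]$, and satisfies
\begin{equation}\label{corner}
\eta(0)=r,\qquad \eta_x(0\pm)=\mp\tfrac1{\sqrt3}.
\end{equation}
Near the crest the fluid occupies the region
\[
D^\delta=\{(x,y):\ x^2+(y-r)^2<\delta^2,\ \ y<\eta(x)\}.
\]
Given a vorticity function $\omega$, the stream function $\psi\in C^1(\overline{D^\delta})\cap C^2(D^\delta)$ solves
\begin{subequations}\label{sys}
\begin{alignat}{2}
\Delta\psi+\omega(\psi)&=0&\qquad&\text{in }D^\delta,\label{lap}\\
\tfrac12|\nabla\psi|^2+y&=r&&\text{on }y=\eta,\label{bern}\\
\psi&=1&&\text{on }y=\eta.\label{kin}
\end{alignat}
\end{subequations}
Let $\tau_1\approx1.8$ be the smallest positive root of $\tau=-\tfrac1{\sqrt3}\cot(\tfrac\pi2\tau)$. The right-hand side of this equation is nonpositive on $(0,1]$, is at most $1$ on $(1,\tfrac53]$, and tends to $+\infty$ as $\tau\to2-$. Hence
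\begin{equation}\label{nu}
\nu:=\tfrac32\tau_1\in(\tfrac52,3),\qquad \mu:=\tfrac32(\tau_1-1)\in(1,\tfrac32).
\end{equation}

\begin{theorem}\label{main}
Let $(\psi,\eta)$ satisfy \eqref{corner} and \eqref{sys}. Suppose that $\omega\in C^1([1-\delta,1])$ and that $\psi\le1$ near the crest. Then $\eta$ is of class $C^2$ for small $x>0$, and
\begin{equation}\label{expansion}
\eta_x(x)=-\frac1{\sqrt3}+\frac{2^{3/2}}{3^{5/4}}\,\omega(1)\sqrt x+\frac{22}{27}\,\omega^2(1)\,x+f(x),
\end{equation}
where $f=O(x^{\mu})$ and $f_x=O(x^{\mu-1})$ as $x\to0+$.
\end{theorem}

This contains \cite[Theorem 2.1]{KL}. There the solution is assumed to be even, with $\psi_y>0$ below the crest, and the latter condition implies $\psi\le1$ near the crest. The regularity hypothesis in \cite{KL} is printed as $\eta_x\in C^1([0,\delta])$. Presumably $\eta\in C^1([0,\delta])$ is meant, since otherwise \eqref{expansion} forces $\omega(1)=0$. Both readings are covered here.

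The coefficient of $\omega^2(1)x$ appears in \cite[Theorem 2.1]{KL} as an explicit positive constant. The arXiv text later evaluates it as approximately $3.37$, on the basis of a calculation that is not displayed. We obtain $22/27$ instead; the arithmetic is given in Lemma \ref{l:approx} and Section \ref{s:final}.

\section{H\"older regularity}

We introduce logarithmic variables by
\[
z=(r-y)+ix=e^w,\qquad w=-t+i\theta,\qquad \rho=|z|=e^{-t},
\]
so that $\theta$ is measured from the downward vertical. Along either branch of the surface, $dz/dx$ has a nonzero limit at the crest, and therefore $x\,dw/dx\to1$. Thus a neighbourhood of the crest in the fluid becomes a curved half-strip
\[
\hat S=\{t>t_0,\ \ \zeta_-(t)<\theta<\zeta_+(t)\},
\]
where $\zeta_\pm\in C^1$, $\zeta_\pm\to\pm\pith$ and $\zeta_\pm'\to0$ as $t\to+\infty$. We call the curves $\theta=\zeta_\pm$ its sides. The positive integer $t_0$ is increased when necessary; in particular we assume $|\zeta_\pm'|\le1$ and $1\le\pm\zeta_\pm\le\tfrac65$.

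For a function on a half-strip or a half-line, $\|\cdot\|_{k;n}$ denotes its $C^{k,1/4}$ norm on the part where $n\le t\le n+1$. Constants $C$ may depend on the solution but never on the integer $n$. We put
\[
u=1-\psi,\qquad u_0=\tfrac23\Re z^{3/2}.
\]
The function $u_0$ is the Stokes corner flow. In this section we show that it is the leading term of $u$.

\begin{theorem}\label{t:reg}
As $n\to\infty$, we have $\|\zeta_\pm\mp\pith\|_{2;n}\to0$ and $e^{3n/2}\|u-u_0\|_{2;n}\to0$.
\end{theorem}

The proof uses two lemmas about the complex velocity $W=2u_z=\psi_y+i\psi_x$.

\begin{lemma}\label{l:W}
We have $W=z^{1/2}(1+o(1))$ as $z\to0$ in $\overline{D^\delta}$.
\end{lemma}

\begin{proof}
Put $X=\Re z$. On the surface near the crest, $W=\psi_y(1-i\eta_x)$ with $\psi_y\ge0$, and $|W|^2=2X$. By \eqref{corner}, the claim holds along the surface. Given $\varepsilon>0$, we can therefore choose a small $R<\tfrac12$ such that $|W-z^{1/2}|\le\varepsilon\Re z^{1/2}$ on the surface part of $\partial D^R$, and $X\ge\rho/3$ in $D^R$.

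The distribution $\Delta W=-\omega'(\psi)W$ is a bounded function in $D^R$. If $A$ is large enough, then for every complex number $c$ with $|c|=1$ the continuous function
\[
\Re\big(c(W-z^{1/2})\big)-\varepsilon\Re z^{1/2}-AX(1-X)
\]
is subharmonic in $D^R$ and nonpositive on $\partial D^R$. The maximum principle gives $|W-z^{1/2}|\le\varepsilon\rho^{1/2}+A\rho$ in $D^R$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

For large $t_0$ the function $H=\log(W/z^{1/2})$ is thus continuous on the closure of $\hat S$, is $C^1$ inside, and tends to zero as $t\to+\infty$. Since $W_{\bar z}=\tfrac12\omega(\psi)$, and in view of \eqref{bern}, it solves
\begin{equation}\label{H}
H_{\bar w}=g:=\tfrac12\omega(\psi)\bar z z^{-1/2}e^{-H}\ \ \text{in }\hat S,\qquad
\Re H=\tfrac12\log(2\cos\theta)\ \ \text{on the sides}.
\end{equation}
Furthermore,
\begin{equation}\label{slope}
u_t+iu_\theta=-z^{3/2}e^H,\qquad
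\zeta_\pm'=-\frac{u_t}{u_\theta}=-\cot\big(\tfrac32\zeta_\pm+\Im H(t,\zeta_\pm)\big),
\end{equation}
where the second formula comes from $u(t,\zeta_\pm(t))=0$. We treat \eqref{H} as a linear Dirichlet problem, using two classical facts.

\begin{itemize}
\item[(A)] If $g$ is bounded and vanishes outside a disc of fixed radius, then its Cauchy transform $P=g*(\pi w)^{-1}$ solves $P_{\bar w}=g$ in the sense of distributions, and $\|P\|_{C^{1/2}}\le C\sup|g|$. If $g\in C^{1/2}(\mathbb C)$, then $\|P\|_{C^{1,1/2}}\le C\|g\|_{C^{1/2}}$. See \cite[Chapter I]{Vekua}.
\item[(B)] A bounded harmonic function that is continuous up to a $C^{1,1/2}$ boundary portion, with $C^{1,1/2}$ values there, is $C^{1,1/2}$ up to that portion. At a fixed distance from the rest of the boundary, its $C^{1,1/2}$ norm is bounded in terms of its supremum and the $C^{1,1/2}$ norms of the portion and of the boundary values. This is Kellogg's estimate; see \cite[Section 8.11]{GT}.
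\end{itemize}
For large $n$, let $\Sigma_k$ be the closure of $\hat S\cap\{|t-n|<k\}$.

\begin{lemma}\label{l:holder}
We have $\|H\|_{C^{1/2}(\Sigma_3)}\le C$.
\end{lemma}

\begin{proof}
Let $P$ be the Cauchy transform of the bounded function $g\mathbf 1_{\Sigma_4}$. By (A) and \eqref{H}, the function $G=H-P$ is bounded, is holomorphic inside $\Sigma_4$, and has real part bounded in $C^{1/2}$ on the sides.

Let $w_0\in\Sigma_3$ lie on the side $\theta=\zeta_\pm$. Since $|\zeta_\pm'|\le1$, we have $|\arg(\pm i(w-w_0))|\le\tfrac{3\pi}4$ in $\Sigma_4$. Hence the harmonic function $\Re\big[(\pm i(w-w_0))^{1/2}\big]$ is comparable to $|w-w_0|^{1/2}$ there. A fixed multiple of it dominates $|\Re G(w)-\Re G(w_0)|$ on $\partial\Sigma_4$, and so, by the maximum principle,
\[
|\Re G(w)-\Re G(w_0)|\le C|w-w_0|^{1/2}\quad\text{in }\Sigma_4.
\]
The interior gradient estimate now gives $|G'|=|\nabla\Re G|\le Cd^{-1/2}$ in $\Sigma_3$, where $d$ is the distance to the sides. Two points of $\Sigma_3$ at a small distance $\ell$ can be joined by moving both a distance $3\ell$ in the $\theta$-direction, away from the nearer side, and connecting the new points by a segment. The integral of $d^{-1/2}$ along this path is at most $C\ell^{1/2}$. Thus $G$, and with it $H$, is bounded in $C^{1/2}(\Sigma_3)$.
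\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
By Lemma \ref{l:holder} and \eqref{slope}, the sides of $\Sigma_3$ are bounded in $C^{1,1/2}$. Also, $g$ is bounded in $C^{1/2}(\Sigma_3)$. Extend $g$ from $\Sigma_3$ to a function with comparable $C^{1/2}$ norm, supported in a disc of fixed radius, and let $P$ now be the Cauchy transform of this extension. It is bounded in $C^{1,1/2}$ by (A). We apply (B) to $\Re(H-P)$ and recover the gradient of $\Im(H-P)$ from the Cauchy--Riemann equations. This gives $\|H\|_{C^{1,1/2}(\Sigma_1)}\le C$, and then \eqref{slope} bounds $\zeta_\pm$ in $C^{2,1/2}([n,n+1])$.

Since $H$ and $\zeta_\pm\mp\pith$ tend to zero uniformly, interpolation yields $\|H\|_{1;n}\to0$ and $\|\zeta_\pm\mp\pith\|_{2;n}\to0$. Finally,
\[
(\partial_t+i\partial_\theta)(u-u_0)=-z^{3/2}(e^H-1),
\]
while $u-u_0=-u_0=o(\rho^{3/2})$ on the sides. This proves the assertion about $u$.
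\end{proof}

\section{Reformulation of the problem}

In the variables $(t,\theta)$, problem \eqref{sys} reads
\begin{equation}\label{strip}
u_{tt}+u_{\theta\theta}=\rho^2\omega(1-u)\ \ \text{in }\hat S,\qquad
u=0,\ \ \tfrac12(u_t^2+u_\theta^2)=\rho^3\cos\theta\ \ \text{on the sides}.
\end{equation}

\subsection{An approximate solution}

Put $\sigma=\omega(1)\rho^{1/2}$ and $U=\rho^{3/2}a(\sigma,\theta)$, where
\[
a(\sigma,\theta)=\tfrac23\cos\tfrac32\theta+\sigma\big(\tfrac14-\tfrac16\cos2\theta\big)-\tfrac{11}{36}\sigma^2\cos\tfrac52\theta.
\]
Every term of $U$ except $\tfrac14\omega(1)\rho^2$ is harmonic, so that $U_{tt}+U_{\theta\theta}=\rho^2\omega(1)$. We have
\[
(U_t,U_\theta)=-\rho^{3/2}(p,q),\qquad p=\tfrac32a+\tfrac12\sigma a_\sigma,\quad q=-a_\theta.
\]
The error of $U$ in the Bernoulli condition is therefore $\rho^3b$, where
\[
b(\sigma,\theta)=\tfrac12(p^2+q^2)-\cos\theta.
\]
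The numbers $\tfrac16$ and $\tfrac{11}{36}$ are chosen to make $b=O(\sigma^3)$ on the curve $a=0$.

\begin{lemma}\label{l:approx}
Near $(\sigma,\theta)=(0,\pith)$, the equation $a(\sigma,\theta)=\alpha$ is equivalent to $\theta=\Theta(\sigma,\alpha)$, where $\Theta$ is smooth and
\begin{equation}\label{Theta}
\Theta(\sigma,0)=\pith+\tfrac13\sigma+\tfrac{5\sqrt3}{24}\sigma^2+O(\sigma^3).
\end{equation}
Moreover, $b=-m(\sigma,\theta)\,a+\sigma^3b_0(\sigma)$ near this point, with smooth $m$, $b_0$ and $m(0,\pith)=\tfrac{\sqrt3}2$.
\end{lemma}

\begin{proof}
Let $\theta=\pith+\xi$. Up to terms of third order in $(\sigma,\xi)$,
\[
a=-\xi+\tfrac13\sigma+\tfrac{\sqrt3}6\sigma\xi+\tfrac{11\sqrt3}{72}\sigma^2,\qquad
q=1-\tfrac{\sqrt3}6\sigma-\tfrac98\xi^2+\tfrac13\sigma\xi-\tfrac{55}{144}\sigma^2,
\]
and $2\cos\theta=1-\sqrt3\,\xi-\tfrac12\xi^2$. The implicit function theorem gives $\Theta$, and \eqref{Theta} follows because $\tfrac1{18}+\tfrac{11}{72}=\tfrac5{24}$. On the curve $a=0$ we have $p=\tfrac16\sigma+O(\sigma^2)$ and, up to $O(\sigma^3)$,
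\begin{align*}
q&=1-\tfrac{\sqrt3}6\sigma+\big(-\tfrac18+\tfrac19-\tfrac{55}{144}\big)\sigma^2=1-\tfrac{\sqrt3}6\sigma-\tfrac{19}{48}\sigma^2,\\
p^2+q^2&=1-\tfrac{\sqrt3}3\sigma+\big(\tfrac1{36}+\tfrac1{12}-\tfrac{19}{24}\big)\sigma^2=1-\tfrac{\sqrt3}3\sigma-\tfrac{49}{72}\sigma^2,\\
2\cos\theta&=1-\tfrac{\sqrt3}3\sigma-\big(\tfrac58+\tfrac1{18}\big)\sigma^2=1-\tfrac{\sqrt3}3\sigma-\tfrac{49}{72}\sigma^2.
\end{align*}
Thus $b=O(\sigma^3)$ when $a=0$. Taking $(\sigma,a)$ as coordinates, we obtain the stated form of $b$. Since $b(0,\theta)=\tfrac12-\cos\theta$, the value of $m$ at $(0,\pith)$ is $-b_\theta/a_\theta=\tfrac{\sqrt3}2$.
\end{proof}

\subsection{Linearization and flattening of the domain}

Let $v=u-U$. Then
\begin{equation}\label{v:lap}
v_{tt}+v_{\theta\theta}=\rho^2\big(\omega(1-u)-\omega(1)\big)\quad\text{in }\hat S.
\end{equation}
On the side $\theta=\zeta_+$ we have $\rho^{3/2}a=-v$. By Lemma \ref{l:approx}, the two boundary conditions in \eqref{strip} become
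\begin{gather}
\zeta_+=\Theta(\sigma,-\rho^{-3/2}v),\label{v:kin}\\
pv_t+qv_\theta-mv=\tfrac12\rho^{-3/2}(v_t^2+v_\theta^2)+\omega^3(1)\rho^3b_0(\sigma).\label{v:bern}
\end{gather}
Since $U$ is even in $\theta$, the same relations hold on the other side after the reflection $\theta\mapsto-\theta$.

We pass to the straight half-strip $S=\{t>t_0,\ |s|<\pith\}$ by setting
\[
\theta=\tfrac12(\zeta_++\zeta_-)+\tfrac3{2\pi}(\zeta_+-\zeta_-)s,\qquad V(t,s)=v(t,\theta).
\]
Write $B_\pm V=\big(\pm V_s-\tfrac{\sqrt3}2V\big)\big|_{s=\pm\pi/3}$ and
\[
N_n=\|V\|_{2;n},\qquad F_n=\|V_{tt}+V_{ss}\|_{0;n}+\|B_+V\|_{1;n}+\|B_-V\|_{1;n}.
\]
The function $U-u_0$ and its derivatives are $O(\rho^2)$. Hence Theorem \ref{t:reg} shows that
\begin{equation}\label{kappa}
\kappa_n:=e^{-n/2}+e^{3n/2}N_n\to0.
\end{equation}

\begin{lemma}\label{l:F}
We have $F_n\le C(\kappa_nN_n+e^{-3n})$ for $n\ge t_0$.
\end{lemma}

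\begin{proof}
Both arguments of $\Theta$ in \eqref{v:kin} are $O(\kappa_n)$ in the norm $\|\cdot\|_{2;n}$. Hence $\|\zeta_+-\pith\|_{2;n}\le C\kappa_n$, and likewise $\|\zeta_-+\pith\|_{2;n}\le C\kappa_n$. The change of variables therefore turns $\partial_t$ and $\partial_\theta$ into $\partial_t+c_1\partial_s$ and $(1+c_2)\partial_s$, with $\|c_j\|_{1;n}\le C\kappa_n$.

It follows that the left-hand side of \eqref{v:lap} differs from $V_{tt}+V_{ss}$ by at most $C\kappa_nN_n$ in the norm $\|\cdot\|_{0;n}$. The right-hand side and its first derivatives are $O(\rho^{7/2})$, because $\omega\in C^1$ and $u,u_t,u_\theta=O(\rho^{3/2})$.

In \eqref{v:bern} the coefficients $p,q,m$ are smooth functions of $(\sigma,\zeta_+)$, so they differ from $0,1,\tfrac{\sqrt3}2$ by $O(\kappa_n)$ in the norm $\|\cdot\|_{1;n}$. In this norm the left-hand side differs from $B_+V$ by at most $C\kappa_nN_n$, and the right-hand side is at most $C(e^{3n/2}N_n^2+e^{-3n})$. The same argument applies to $B_-V$.
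\end{proof}

\subsection{The model linear problem}

The next estimate uses no property of $V$ except that $N_n=O(e^{-3n/2})$.

\begin{proposition}\label{p:linear}
Let $K_l=e^{-\nu l}$ for $l\ge0$ and $K_l=e^{-l/2}$ for $l<0$. Then
\begin{equation}\label{key}
N_n\le Ce^{-\nu n}+C\sum_{k\ge t_0}K_{n-k}F_k,\qquad n\ge t_0.
\end{equation}
\end{proposition}

\begin{proof}
Consider the Sturm--Liouville problem
\[
-\varphi''=\lambda\varphi\ \ \text{on }(-\pith,\pith),\qquad \pm\varphi'=\tfrac{\sqrt3}2\varphi\ \ \text{at }s=\pm\pith.
\]
Its eigenvalues $\lambda_0<\lambda_1<\dots$ grow like $j^2$. The normalized eigenfunctions $\varphi_j$ are uniformly bounded and complete in $L^2$, and $\varphi_j$ has exactly $j$ zeros; see \cite[Chapters V and VI]{CH}. Both $\sin\tfrac s2$ and $\cos\nu s$ satisfy the boundary conditions, the latter by the definition of $\tau_1$. The first has one zero and, by \eqref{nu}, the second has two. Consequently
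\[
\lambda_0<\lambda_1=\tfrac14,\qquad \lambda_2=\nu^2.
\]
Integration by parts shows that $V_j(t)=\int V(t,s)\varphi_j(s)\,ds$ solves
\[
V_j''-\lambda_jV_j=f_j:=\int(V_{tt}+V_{ss})\varphi_j\,ds-\sum_\pm\varphi_j(\pm\pith)B_\pm V,
\]
where $|f_j|\le CF_k$ on $[k,k+1]$, uniformly in $j$. It suffices to prove \eqref{key} for $n\ge t_0+2$. Let $n-1\le t\le n+2$.

For $j=0,1$, both $V_j$ and $f_j$ are $O(e^{-3t/2})$ at infinity, and no nonzero solution of the homogeneous equation decays so fast. Hence
\[
V_j(t)=\int_t^\infty E_j(t'-t)f_j(t')\,dt',
\]
where $E_j''=\lambda_jE_j$, $E_j(0)=0$ and $E_j'(0)=1$. Since $\lambda_j\le\tfrac14$, we have $|E_j(\ell)|\le e^{\ell/2}$ for $\ell\ge0$. Thus $|V_j(t)|\le C\sum_kK_{n-k}F_k$.

For $j\ge2$ put $\nu_j=\sqrt{\lambda_j}\ge\nu$. Since $V_j$ is bounded,
\[
V_j(t)=V_j(t_0)e^{-\nu_j(t-t_0)}-\frac1{2\nu_j}\int_{t_0}^\infty\big(e^{-\nu_j|t-t'|}-e^{-\nu_j(t+t'-2t_0)}\big)f_j(t')\,dt'.
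\]
The expression in parentheses lies between $0$ and $e^{-\nu_j|t-t'|}$, so its integral over $[k,k+1]$ is at most $C\nu_j^{-1}e^{-\nu|n-k|}$. Using also $t-t_0\ge1$, we get
\[
|V_j(t)|\le Ce^{-\nu_j}e^{-\nu n}+C\nu_j^{-2}\sum_kK_{n-k}F_k.
\]
These bounds are summable in $j$. Therefore $|V|=|\sum_jV_j\varphi_j|$ is bounded by the right-hand side of \eqref{key} for $n-1\le t\le n+2$. It remains to apply the local Schauder estimate for the Laplacian with a Robin condition on a flat boundary \cite[Theorem 7.3]{ADN}, which here reads
\[
N_n\le C\Big(\sup_{n-1\le t\le n+2}|V|+F_{n-1}+F_n+F_{n+1}\Big).\qedhere
\]
\end{proof}

\subsection{Exponential decay of the remainder}

We now combine the last two estimates.

\begin{proposition}\label{p:decay}
We have $N_n=O(e^{-\nu n})$.
\end{proposition}

\begin{proof}
For $\beta>0$ put $h_n=e^{-5n/2}+\beta e^{-3n/2}$ and $M_\beta=\sup_{n\ge t_0}N_n/h_n$. This number is finite by \eqref{kappa}. Both $\tfrac32$ and $\tfrac52$ lie in $(\tfrac12,\nu)$, so that
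\[
\sum_kK_{n-k}h_k\le Ch_n
\]
with $C$ independent of $\beta$. By Lemma \ref{l:F} and \eqref{kappa}, for each $\varepsilon>0$ there is $C_\varepsilon$, independent of $\beta$, such that
\[
F_k\le\varepsilon N_k+C_\varepsilon e^{-3k}\le(\varepsilon M_\beta+C_\varepsilon)h_k\quad\text{for all }k\ge t_0.
\]
Now \eqref{key} gives $M_\beta\le C(1+\varepsilon M_\beta+C_\varepsilon)$. Choosing $\varepsilon=1/(2C)$, we obtain a bound for $M_\beta$ that does not depend on $\beta$. Letting $\beta\to0$ yields $N_n=O(e^{-5n/2})$.

It follows that $\kappa_n=O(e^{-n/2})$, and so $F_n=O(e^{-3n})$ by Lemma \ref{l:F}. Since $\nu<3$, a second application of \eqref{key} proves the claim.
\end{proof}

\section{Asymptotics for $\eta$ and $\psi$}\label{s:final}

\begin{proof}[Proof of Theorem \ref{main}]
The right branch of the surface is given by
\[
x=\rho\sin\zeta_+,\qquad \eta=r-x\cot\zeta_+.
\]
By Theorem \ref{t:reg}, $\rho$ is comparable to $x$, and $t$ is a $C^2$ function of $\log x$ with bounded first and second derivatives. In particular $\eta$ is $C^2$ for small $x>0$. We write $O_2(x^\gamma)$ for a function whose $j$-th derivative in $x$ is $O(x^{\gamma-j})$ for $j=0,1,2$. A function that is $O(\rho^\gamma)$ together with two derivatives in $t$ is then $O_2(x^\gamma)$.

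Proposition \ref{p:decay} gives $\rho^{-3/2}v=O_2(x^\mu)$ along the surface. From \eqref{v:kin}, \eqref{Theta} and $\mu<\tfrac32$ we find
\[
\xi:=\zeta_+-\pith=\tfrac13\sigma+\tfrac{5\sqrt3}{24}\sigma^2+O_2(x^\mu).
\]
To express this in terms of $x$, put $\chi=\omega(1)(2x/\sqrt3)^{1/2}$, so that $\sigma=\chi\big(\cos\xi+\tfrac1{\sqrt3}\sin\xi\big)^{-1/2}$. This gives first $\sigma=\chi+O_2(x)$ and $\xi=\tfrac13\chi+O_2(x)$, and then
\[
\sigma=\chi-\tfrac{\sqrt3}{18}\chi^2+O_2(x^{3/2}),\qquad
\xi=\tfrac13\chi+\tfrac{41\sqrt3}{216}\chi^2+O_2(x^\mu).
\]
Consequently,
\[
-\cot\zeta_+=-\tfrac1{\sqrt3}+\tfrac43\xi-\tfrac{4\sqrt3}9\xi^2+O_2(x^{3/2})
=-\tfrac1{\sqrt3}+\tfrac49\chi+\tfrac{11\sqrt3}{54}\chi^2+O_2(x^\mu),
\]
that is,
\[
\eta(x)=r-\frac x{\sqrt3}+\frac{2^{5/2}}{3^{9/4}}\,\omega(1)x^{3/2}+\frac{11}{27}\,\omega^2(1)x^2+O_2(x^{1+\mu}).
\]
Differentiating, we obtain \eqref{expansion} with both estimates for $f$.
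\end{proof}

Proposition \ref{p:decay} also gives the expansion of the stream function, uniformly up to the surface:
\[
\psi=1-\tfrac23\rho^{3/2}\cos\tfrac32\theta-\omega(1)\rho^2\big(\tfrac14-\tfrac16\cos2\theta\big)+\tfrac{11}{36}\omega^2(1)\rho^{5/2}\cos\tfrac52\theta+O\big(\rho^{3\tau_1/2}\big).
\]

\end{document}
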